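# Non-exponential statistics of polymer tumbling in shear flow with correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the tumbling-time distribution of a stretched polymer in shear flow, for stationary Gaussian noise whose spectrum has power-law ends. The exponential tail, usually regarded as universal, holds if and only if the spectrum does not vanish at zero frequency. Otherwise the tail is $\exp(-CT^\beta)$ with $\beta>1$, and we find $\beta$ and $C$ exactly at every shear rate. For subdiffusive noise with Hurst exponent $H$, $\beta=(2+2H)/(1+4H)$ and the decay time scales as $Wi^{-1/(1+H)}$. We also obtain the decay rate in a strongly viscoelastic liquid and the narrowing of the orientation during a long wait.

---

A polymer in a steady shear flow lies along the flow for a random time, flips end over end, and aligns again [1]. Gerashchenko and Steinberg [2] measured the statistics of this motion for single DNA molecules. They found algebraic tails for the orientation angles and an exponential tail for the tumbling time $\tau$, with a decay time that shortens at large Weissenberg number $Wi$.

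The theory goes back to work on Brownian rods [3]. Chertkov et al. [4] argued that the exponential tail does not depend on the details of the random forcing. For white noise, Turitsyn [5] derived it from the ground state of a Schrödinger operator, with a decay time $\propto Wi^{-2/3}$. It was also found in dumbbell simulations [6], including in a viscoelastic solvent [7], and studied for Gaussian chains [8]. A linear problem suggests that it can fail: the probability that a stationary Gaussian process keeps its sign decays faster than exponentially when the spectrum vanishes at the origin [9]. To our knowledge, no tail asymptotics has been proved for the nonlinear tumbling equation with memory.

In this Letter we find when the exponential law holds and what replaces it otherwise. The proofs need neither a Markov property nor small angles nor strong shear.

In the stretched regime, the angle in the shear plane obeys [2,4]

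$$\dot\phi=-s\sin^2\phi+\xi(t),\tag{1}$$

where $s\propto Wi$ is the shear rate. We take $\xi$ to be centered, stationary and Gaussian. Thus $\xi[g]=\int g\xi\,dt$ has variance $\int|\hat g|^2S\,d\omega/2\pi$, and (1) is read in integrated form with the continuous process $B(t)=\int_0^t\xi$. The spectrum $S$ is even, continuous and positive for $\omega\ne0$, and

$$S\sim a|\omega|^{\alpha}\quad(\omega\to0),\qquad S\sim b|\omega|^{2-r}\quad(|\omega|\to\infty),\tag{2}$$

with $a,b>0$, $-1<\alpha\le2$ and $r>1$. White noise has $\alpha=0$, $r=2$.

Such spectra arise for a rod whose slip $\dot\phi+s\sin^2\phi$ is resisted by a linear memory kernel. Inverting the kernel gives (1), with $S$ proportional to the real part of the mobility. A power-law medium gives $S=b|\omega|^{1-2H}$ with $0<H<1/2$.

Fix $0<\phi_c<\pi/2$ and call the intervals $|\phi-k\pi|\le\phi_c$ *zones*. A flip is an entrance into a zone other than the one last visited, and $\tau$ is the time between consecutive flips. We consider any steady state in which $\phi(t)$ mod $\pi$ depends only on the earlier noise and on randomness independent of the noise.

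Put $\gamma=1/r$ and define

$$E(g,w)=\int|\omega|^\alpha\,\hat g\,\overline{\hat w}\,\frac{d\omega}{2\pi},\qquad E(g)=E(g,g),\qquad \Sigma=\sup_g\frac{\left(\int g^{\gamma}\right)^{2r}}{E(g)}.\tag{3}$$

The supremum is over nonzero $g\ge0$ that vanish outside $[0,1]$. For every $s>0$ and every $\phi_c$ we prove the following.

**(i)** If $\alpha\le0$, then $e^{-c_1T}\le\Pr(\tau>T)\le e^{-c_2T}$ for large $T$, with $c_1,c_2>0$.

**(ii)** If $\alpha>0$, then as $T\to\infty$

$$\ln\Pr(\tau>T)\sim-CT^{\beta},\qquad\beta=1+\frac{\alpha}{2r-1},\tag{4}$$

$$C=\Big(1-\frac1{2r}\Big)\left[\frac{4s^2b^2\,\Sigma}{r\,a\,\big(2\sin(\pi/r)\big)^{2r}}\right]^{1/(2r-1)}.\tag{5}$$

**(iii)** Let $\alpha>0$ and $r\le2$, and replace $S$ by $\varepsilon+S$. As $\varepsilon\to0$, both the upper and the lower limit of $-T^{-1}\ln\Pr(\tau>T)$ are asymptotic to (5) with $a=\varepsilon$ and $\Sigma=1$.

**(iv)** Let $\alpha>0$ and $\mu=T^{-\alpha(r-1)/(2r-1)}$, and condition on the event $V_T$ that no flip occurs in $(0,T]$. For $w\in C_c^\infty(0,1)$,

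$$\frac{s}{\mu T}\int_0^Tw(t/T)\sin^2\phi\,dt\;\to\;aE(g_*,w)\tag{6}$$

in probability, where $g_*$ maximizes (9) below. The limit is positive for nonzero $w\ge0$.

The exponent in (4) reflects a balance of two costs. To avoid a flip, the noise must keep a mean $\mu$ that cancels the mean of $s\sin^2\phi$. This costs about $\mu^2T^{1+\alpha}$ in log-probability. The fast fluctuations of $\phi^2$ must also be held down to the level $\mu/s$, which costs about $T\mu^{-1/(r-1)}$. We now make this balance exact. Shifts, small balls and smooth test functions are standard tools in persistence problems [9]. The task here is to match them through the nonlinear equation.

It is enough to estimate $\Pr(V_T)$. The flips have a finite rate $\nu$, because each needs a crossing of a fixed gap and $B$ has a local Hölder norm with finite moments. The Palm–Khinchin formula [10], $\Pr(V_T)=\nu\int_T^\infty\Pr(\tau>t)\,dt$, gives for $L>1$

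$$\nu\Pr(\tau>T+1)\le\Pr(V_T)\le\nu LT\Pr(\tau>T)+\Pr(V_{LT}).$$

The bounds below show that $\nu>0$ and that the last term is negligible for a large fixed $L$. They therefore pass from $V_T$ to $\tau$. By monotonicity we may take $T$ to be an integer.

We use three general facts about Gaussian measures [11,12].

- *Cameron–Martin formula.* Put $\|u\|_S^2=\int|\widehat{u'}|^2S^{-1}d\omega/2\pi$. If this is finite, the law of $B+u$ has density $\exp(L_u-\|u\|_S^2/2)$ relative to that of $B$. Here $L_u$ is a linear functional of variance $\|u\|_S^2$. For $\widehat{u'}=S\hat g$ one has $L_u=\xi[g]$.
- *Anderson's inequality.* A translation, or the addition of independent noise, cannot raise the probability of a symmetric convex set.
- *Gaussian correlation inequality.* The probability of an intersection of symmetric convex sets is at least the product of their probabilities.

We also need a small-ball estimate [13]. A stationary process with spectrum $\sim b|\omega|^{-r}$ has covariance eigenvalues $\sim b(\pi k)^{-r}$ on $[0,1]$, and these determine its logarithmic $L^2$ small-ball asymptotics. Splitting the spectrum at $|\omega|=1$ shows that the covariance of $B$ differs from such a covariance by a finite-rank term and a smooth kernel. Neither changes the eigenvalue asymptotics. Hence, as $\mu\to0$,

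$$\ln\Pr\Big(s\int_0^1B^2dt\le\mu\Big)\sim-\Psi(\mu),\tag{7}$$

$$\Psi(\mu)=\sup_{\lambda>0}\,(q\lambda^\gamma-\lambda\mu)=(r-1)(q\gamma)^{\frac r{r-1}}\mu^{-\frac1{r-1}},\qquad q=\frac{(2sb)^\gamma}{2\sin\pi\gamma}.\tag{8}$$

For $\alpha>0$, optimizing over the amplitude of $g$ shows that the constant (5) is

$$C=\sup_gJ(g),\qquad J(g)=q\int g^\gamma-\frac a2E(g).\tag{9}$$

On functions supported in $[0,1]$, $E$ is equivalent to the squared $H^{\alpha/2}$ norm, and the embedding into $L^2$ is compact. Since $J$ is strictly concave, it has a unique maximizer $g_*$. Shrinking and mollifying approximate $g_*$ by nonnegative functions in $C_c^\infty(0,1)$.

For $g\in C_c^\infty(\mathbb R)$ put $g_T(t)=Gg(t/T)$. In cases (ii) and (iv) we choose $G=T^{\alpha r/(2r-1)}$, so that

$$TG^\gamma=G^2T^{1-\alpha}=T^\beta,\qquad GT^{-\alpha}=\mu,\qquad G=o(T^\beta).$$

Since $T^\alpha S(\omega/T)\le\mathrm{const}\,(|\omega|^\alpha+\omega^2)$, dominated convergence gives

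$$\langle\xi[g_T]^2\rangle\sim aE(g)\,T^\beta.\tag{10}$$

We begin with the upper bounds. The first step is to extract from $B$ independent pieces that live on blocks of a small length $\ell$.

Fix an integer $n\ge r/2$. Let $e_k$ be the orthonormal eigenfunctions of $(-d^2/dx^2)^n$ on $(0,1)$ whose derivatives of orders $0,\dots,n-1$ vanish at both ends. Their eigenvalues are $\omega_k^{2n}$, with $\omega_k\sim\pi k$. Extend them by zero and set $e_{jk}(t)=\ell^{-1/2}e_k(t/\ell-j)$. For a finite sum $u=\sum c_{jk}e_{jk}$,

$$\int|\omega|^{p}|\hat u|^2\frac{d\omega}{2\pi}\le\sum c_{jk}^2\,(\omega_k/\ell)^{p},\qquad0\le p\le2n.\tag{11}$$

Indeed, equality holds for $p=0$ and $p=2n$, and the Heinz interpolation inequality gives the intermediate values (compare [14]).

Fix a small $\eta>0$. Because $\alpha\le2$, we have $\omega^2/S\le(1+\eta/2)|\omega|^r/b+\mathrm{const}$. For small $\ell$, (11) therefore implies

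$$\|u\|_S^2\le\sum c_{jk}^2/\sigma_k^2,\qquad\sigma_k^2=(1-\eta)\,b\,(\ell/\omega_k)^r.$$

Let $Z_j=\sum_{k\le K}\sigma_k\zeta_{jk}e_{jk}$, with independent standard normal $\zeta_{jk}$, and let $Z=\sum_jZ_j$ over the blocks in $[0,T]$. The variance of $\int g\,dZ$ is the maximum of $(\int g\,du)^2$ over $\sum c_{jk}^2/\sigma_k^2\le1$. By the Cauchy–Schwarz inequality it is at most $\langle\xi[g]^2\rangle$. Thus, in law,

$$B=Z+W,\tag{12}$$

where $W$ is a continuous Gaussian process independent of $Z$.

Let $\phi_0$ solve (1) with $\phi_0(0)=0$. Solutions are ordered and can be translated by $\pi$. On $V_T$ the angle $\phi$ stays in an interval shorter than $2\pi$, so $|\phi_0|\le4\pi$ on $[0,T]$. Condition on $W$ and on the $Z_i$ with $i<j$. On block $j$,

$$\phi_0=F+Z_j-v,\qquad v(t)=s\int_{j\ell}^t\sin^2\phi_0\,dt',\tag{13}$$

where the function $F$ is fixed by the conditioning.

The upper bound in (i) follows at once. Take $K=1$, a fixed small $\ell$, and a point of the block where $e_{j1}\ne0$. The condition $|\phi_0|\le4\pi$ confines the Gaussian value of $Z_j$ there to a given interval of length $8\pi+s\ell$. This has probability bounded away from one, for each of the $\lfloor T/\ell\rfloor$ blocks.

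The sharp bound rests on the following estimate. Let $0\le g\in C_c^\infty(0,1)$, and let $\phi_0$ be driven by $B+u$, where $u$ is any deterministic continuous function. As $G,T\to\infty$, uniformly in $u$,

$$\ln\Big\langle e^{-s\int g_T\sin^2\phi_0\,dt}\Big\rangle\le-TG^\gamma\Big[q\int g^\gamma-o(1)\Big].\tag{14}$$

To prove it, absorb $u$ into $F$ and write $\|\cdot\|$ for the $L^2$ norm on block $j$. From $0\le v\le s\sqrt\ell\,\|\sin\phi_0\|$ and (13),

$$\|\sin(F+Z_j)\|\le(1+s\ell)\,\|\sin\phi_0\|.$$

Reduce $F$ pointwise modulo $\pi$ to $[-\pi/2,\pi/2]$, and let $F_*$ be its truncation to $[-\eta,\eta]$. If $|Z_j|\le\eta\le\pi/6$, then

$$|\sin(F+Z_j)|\ge|\sin(F_*+Z_j)|\ge\frac{\sin2\eta}{2\eta}\,|F_*+Z_j|.$$

Anderson's inequality removes $F_*$. Let $g_j$ be the minimum of $g_T$ on the block. The conditional mean of $\exp(-sg_j\|\sin\phi_0\|^2)$ is then at most

$$\prod_{k\le K}\big(1+2s\kappa g_j\sigma_k^2\big)^{-1/2}+\Pr(\max|Z_j|>\eta),\qquad\kappa=\Big[\frac{\sin2\eta}{2\eta(1+s\ell)}\Big]^2.\tag{15}$$

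Choose $\ell=AG^{-\gamma}$, with $A$ and $K$ fixed. The product stays bounded below. The last probability tends to zero, since $Z_j$ has size $\ell^{(r-1)/2}$.

The bound (15) does not depend on the conditioning, so we can multiply it over the $TG^\gamma/A$ blocks. Let $G,T\to\infty$, then $\eta\to0$ and $K\to\infty$. The upper limit of the left side of (14), divided by $TG^\gamma$, is at most

$$-\frac1{2A}\int_0^1\sum_{k\ge1}\ln\Big[1+2sb\,g(x)\Big(\frac A{\omega_k}\Big)^r\Big]dx.$$

Finally let $A\to\infty$. Fatou's lemma, $\omega_k\sim\pi k$ and $\int_0^\infty\ln(1+\omega^{-r})\,d\omega=\pi/\sin\pi\gamma$ give (14).

Now multiply (1) by $g_T$ and integrate. On $V_T$,

$$Q\equiv\xi[g_T]-s\int g_T\sin^2\phi_0\,dt=-\int g_T'\phi_0\,dt=O(G),\tag{16}$$

with a deterministic bound. Hence $\Pr(V_T)\le e^{O(G)}\langle e^Q\rangle$. The Cameron–Martin formula turns $e^{\xi[g_T]}$ into the factor $e^{\langle\xi[g_T]^2\rangle/2}$ and a deterministic shift of $B$. Since (14) is uniform in the shift,

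$$\ln\Pr(V_T)\le\tfrac12\langle\xi[g_T]^2\rangle-TG^\gamma\Big[q\int g^\gamma-o(1)\Big]+O(G).\tag{17}$$

For $\alpha>0$ this equals $-T^\beta[J(g)-o(1)]$ by (10). Letting $g\to g_*$ proves the upper bound in (ii).

For the lower bounds we construct noise histories that prevent a flip. Let $m$ be continuous and positive on $[0,1]$, and let $\mu$ be small. Take a shift $u$ with $u'=\mu[m(t/T)+o(1)]$ uniformly on $[0,T]$. Put $d=\phi_c/2$. Suppose that the integrated noise on $[0,T]$ is $X+u$, where $X(0)=0$ and

$$\max_{[0,T]}|X|\le\frac d2,\qquad s\int_j^{j+1}X^2dt\le(1-\eta)\,u'(j),\quad j=0,\dots,T-1.\tag{18}$$

We claim that if $\phi(0)\in[0,d]$, then $\phi$ stays in its zone.

The difference $y=\phi-X$ obeys $\dot y=u'-s\sin^2(X+y)$. At $y=d$ the right side is negative for small $\mu$, so $y\le d$ throughout. Next we show by induction that $y(j)\ge0$. By the ordering of solutions, it suffices to start a unit block from $y(j)=0$. The bound $|\dot y|\le u'+2sX^2+2sy^2$ and (18) give $|y|=O(\mu)$ on the block. Therefore

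$$y(j+1)\ge\int_j^{j+1}u'\,dt-(1-\eta)\,u'(j)-O(\mu^{3/2})>0.$$

So $-O(\mu)\le y\le d$ on $[0,T]$, which proves the claim.

Let $X$ have the law of $B$. For small $\mu$, (18) follows from three families of symmetric convex constraints.

1. On each unit block, $\max|X-X(j)|\le d/4$. Each constraint has the same positive probability.
2. On each unit block, $s\int(X-X(j))^2dt\le(1-2\eta)u'(j)$. These probabilities are given by (7).
3. On each dyadic interval $[2^ik,2^i(k+1)]\subset[0,T]$, $i\ge0$, the increment of $X$ is at most $\mu2^{-i-1}$ in modulus. This forces $|X(j)|\le\mu$ for all $j$.

In the third family there are at most $T2^{-i}$ constraints at level $i$, each of probability at least $\mathrm{const}\cdot\mu4^{-i}$. Their total logarithmic cost is $O(T\ln(1/\mu))$, which is negligible next to $T\Psi(\mu)$. By the correlation inequality, the logarithm of the probability that all the constraints hold is at least

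$$-(1+o(1))\,T\int_0^1\Psi\big((1-2\eta)\mu m\big)\,dx.\tag{19}$$

It remains to arrange $\phi(0)\in[0,d]$ mod $\pi$. Put $\delta=d/2s$, and take a smooth $\rho\ge0$ of unit integral supported in $(-\delta,0)$. Let $\{c_i\}$ be a finite grid in $[0,\pi]$ of mesh less than $d/2$. Define further shifts by

$$f_i'(t)=c_i\,[\rho(t)-\rho(t-T-\delta)].$$

They leave the noise unchanged before $-\delta$ and on $[0,T]$. Also $\|f_i\|_S^2=O(T)$, since near $\omega=0$ we have $|\widehat{f_i'}|^2\le\mathrm{const}\cdot\min(1,T^2\omega^2)$ and $1/S\le\mathrm{const}/\omega^2$.

Drive the angle by $X+u+f_i$. By causality, $\phi(-\delta)$ does not depend on $i$. The shear changes the angle by at most $d/2$ during $(-\delta,0)$. So for every realization some index $i$ gives $\phi(0)\in[0,d]$ mod $\pi$.

Add the symmetric constraints $|L_{u+f_i}(X)|\le1$ for all $i$. They cost only $O(\ln T)$ when $\|u\|_S$ grows polynomially, as it will below. Some fixed index works on a fixed fraction of the constrained event. Apply the Cameron–Martin formula with that index, and take $\eta$ arbitrarily small. For small $\mu$ and large $T$ we obtain

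$$\ln\Pr(V_T)\ge-\tfrac12\max_i\|u+f_i\|_S^2-(1+o(1))\,T\int_0^1\Psi(\mu m)\,dx-O(\ln T).\tag{20}$$

For (i), fix a small $\mu$. Let $u'=\mu$ on $[0,T]$, cut off smoothly over a unit time at each end. Since $\alpha\le0$, $1/S$ is bounded near zero, and $\|u\|_S^2=O(T)$. Then (20) completes the proof of (i).

For (ii), take $g\in C_c^\infty(\mathbb R)$ and $\widehat{u'}=S\hat g_T$. Dominated convergence, as in (10), gives $u'=\mu[m(t/T)+o(1)]$ with $\hat m=a|\omega|^\alpha\hat g$. If $m>0$ on $[0,1]$, then (20) reads

$$\liminf_{T\to\infty}T^{-\beta}\ln\Pr(V_T)\ge-\frac a2E(g)-\int_0^1\Psi(m)\,dx.\tag{21}$$

We show that the right side can be brought arbitrarily close to $-C$. Vary $g_*$ in (9), first by a constant factor and then by adding a small multiple of a smooth $\psi\ge0$ supported in $[0,1]$. This gives

$$aE(g_*)=q\gamma\int g_*^\gamma,\qquad aE(g_*,\psi)\ge q\gamma\int g_*^{\gamma-1}\psi,\tag{22}$$

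where the inequality uses monotone convergence. In particular $C=(1-\gamma/2)\,q\int g_*^\gamma$.

Let $g=\rho_h*g_*$, where $\rho_h\ge0$ is an even mollifier supported in $(-h,h)$. By (22), $m\ge q\gamma\,\rho_h*g_*^{\gamma-1}>0$ on $[h,1-h]$. The function $\Psi$ is convex and decreasing, and $\Psi(q\gamma z^{\gamma-1})=(1-\gamma)qz^\gamma$. Jensen's inequality and $E(g)\le E(g_*)$ therefore give

$$\frac a2E(g)+\int_h^{1-h}\Psi(m)\,dx\le\Big[\frac\gamma2+1-\gamma\Big]q\int g_*^\gamma=C.$$

Stretching $[h,1-h]$ onto $[0,1]$ multiplies each term by a power of $1-2h$. Letting $h\to0$ in (21) proves (ii).

For (iii) we let $T\to\infty$ first, at fixed $G$ and $\mu$. The extra white noise can be conditioned on and absorbed into $u$ in (14), so (17) holds uniformly in $\varepsilon$. Now $\langle\xi[g_T]^2\rangle\sim\varepsilon G^2T\int g^2$. Choose $G$ to maximize $qG^\gamma-\varepsilon G^2/2$, and let $g$ approach $1$. This $G$ diverges as $\varepsilon\to0$, and the maximum equals (5) with $a=\varepsilon$, $\Sigma=1$.

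In (20), take $u'=\mu=\varepsilon G$ on $[0,T]$ and zero elsewhere. Then $\mu\to0$ with $\varepsilon$, $\|u\|_S^2\le\mu^2T/\varepsilon$, and $\|f_i\|_S$ is bounded in $T$. By Anderson's inequality, (19) may be evaluated with any fixed $\varepsilon_0\ge\varepsilon$. This leaves $b$ unchanged for $r<2$ and replaces it by $b+\varepsilon_0$ for $r=2$. We let $\varepsilon_0\to0$ last. Since

$$\frac{\mu^2}{2\varepsilon}+\Psi(\mu)=qG^\gamma-\frac{\varepsilon G^2}2,$$

the two bounds agree, and (iii) follows.

For (iv), put $w_T=Gw(t/T)$. As in (16), on $V_T$ the left side of (6) equals $T^{-\beta}\xi[w_T]+o(1)$. Consider the event that $V_T$ occurs and that $T^{-\beta}\xi[w_T]$ lies above or below $aE(g_*,w)$ by at least $\Delta>0$. Repeat the derivation of (17) with $Q\pm\lambda\xi[w_T]$ in place of $Q$, and let $g\to g_*$. The logarithm of the probability of this event is at most

$$T^\beta\Big[-C+\frac a2\lambda^2E(w)-\lambda\Delta+o(1)\Big].$$

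For small $\lambda>0$ this probability is negligible compared with $\Pr(V_T)$, which proves (6). Positivity of the limit follows from (22).

We now evaluate the constant. Let $g_0=[x(1-x)]^{\alpha/2}/\Gamma(1+\alpha)$ on $[0,1]$. It satisfies $E(g_0,g)=\int g$ for $g$ supported there [15]. Using it as a trial function bounds $\Sigma$ from below. The inequalities $(\int g^\gamma)^{2r}\le(\int g)^2\le E(g)E(g_0)$ bound it from above. With $I(p)=\Gamma(1+p)^2/\Gamma(2+2p)$,

$$\frac{I(\alpha/2r)^{2r}}{\Gamma(1+\alpha)\,I(\alpha/2)}\le\Sigma\le\frac{I(\alpha/2)}{\Gamma(1+\alpha)}.\tag{23}$$

For a power-law medium, $\alpha=1-2H$ and $r=1+2H$. Writing the tail as $\exp[-(T/\tau_t)^\beta]$, we get

$$\beta=\frac{2+2H}{1+4H},\qquad\tau_t\propto Wi^{-1/(1+H)}\tag{24}$$

at every $Wi$. As $H\to1/2$ these exponents tend to the exponential law and the $Wi^{-2/3}$ scaling discussed in [2]. For $H=1/4$ the tail is $\exp(-CT^{5/4})$, and (23) gives $0.396<C/(s\sqrt b)<0.399$.

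For $\alpha=r=2$ the constant is explicit. Up to amplitude, the maximizer solves $g''=-\tfrac12g^{-1/2}$, with first integral $g'^2/2+\sqrt g=M$. The unit length of the interval fixes $M^3=9/128$. Then $\int\sqrt g=4M/5$ and $\int g'^2=2M/5$, so $\Sigma=9/125$ and

$$\ln\Pr(\tau>T)\sim-\frac3{40}\Big(\frac{9s^2b^2}a\Big)^{1/3}T^{5/3}.\tag{25}$$

A Jeffreys liquid has $S=2D_0+b\omega^2/(\omega^2+\omega_0^2)$, where $D_0$ is the long-time rotational diffusivity. Its tail is exponential by (i), in line with the simulations [7]. By (iii), as $D_0\to0$ with the other parameters fixed, its decay rate is asymptotic to

$$\frac38\Big(\frac{s^2b^2}{2D_0}\Big)^{1/3}.\tag{26}$$

The familiar factor $s^{2/3}$ remains, but the rate *grows* as the long-time diffusivity falls.

A finite correlation time does not by itself ensure an exponential tail. Noise with correlation $(1-|t|)e^{-|t|}$ has $\alpha=2$ and $r=4$, and so $\beta=9/7$.

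These results concern the angular equation (1) at fixed extension. They do not treat the out-of-plane angle or the elongation-based tumbling time measured in [2]. Thermal noise in a Newtonian solvent has $S(0)>0$, so the exponential tail seen there agrees with (i). In a medium with power-law memory, the predictions to test are (24) and the narrowing $\sin^2\phi\propto T^{-2H(1-2H)/(1+4H)}$, in time average, during a wait of length $T$.

---

[1] D. E. Smith, H. P. Babcock and S. Chu, Science **283**, 1724 (1999).

[2] S. Gerashchenko and V. Steinberg, arXiv:nlin/0503028.

[3] E. J. Hinch and L. G. Leal, J. Fluid Mech. **52**, 683 (1972).

[4] M. Chertkov, I. Kolokolov, V. Lebedev and K. Turitsyn, arXiv:cond-mat/0411704.

[5] K. S. Turitsyn, arXiv:nlin/0501025.

[6] A. Celani, A. Puliafito and K. Turitsyn, arXiv:nlin/0503029; A. Puliafito and K. Turitsyn, arXiv:nlin/0509002.

[7] *Transport and tumbling of polymers in viscoelastic shear flow*, arXiv:2003.07152.

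[8] D. Das and S. Sabhapandit, arXiv:0809.2131.

[9] N. Feldheim, O. Feldheim and S. Nitzan, arXiv:1709.00204.

[10] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes* (Springer, 2003).

[11] V. I. Bogachev, *Gaussian Measures* (AMS, 1998).

[12] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).

[13] M. Lifshits and A. Nazarov, arXiv:1705.00422.

[14] R. Musina and A. I. Nazarov, Commun. Partial Differ. Equ. **39**, 1780 (2014).

[15] R. K. Getoor, Trans. Amer. Math. Soc. **101**, 75 (1961).
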